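# Inference with Bootstrap Random Forests of Fully Grown Adaptive Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Random forests are usually built from bootstrap samples, with deep trees whose cuts and leaf values come from the same responses. Existing distribution theory gives up at least one of these features. We prove a studentized central limit theorem that keeps them all. The only change to Breiman's algorithm is that each cut is replaced by a uniformly random cut with a fixed, arbitrarily small probability. The theorem holds in every fixed dimension $d\ge2$, for dependent covariates, any Hölder exponent, any value of `mtry` and any number of trees beyond $\log n$. The limit is centred at a functional of the conditional law of the response, which equals the regression function when the noise is symmetric. The standard error is obtained by clustering the trees according to the shapes of their cells. A single forest therefore yields asymptotically exact confidence intervals and a chi-squared test of feature significance, without knowledge of the covariate distribution.

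## 1. Introduction

A random forest (Breiman, 2001) normally has three features. Each tree is fitted to a bootstrap sample of full size, the same responses choose the cuts and supply the leaf values, and the leaves are tiny. A user who wants a p-value for this estimator has had to change it substantially first.

Coleman, Peng and Mentch (2019) proposed a test of feature significance that costs about as much as the forest itself. Their proof requires the $B$ subsamples, each of size $k$, to be pairwise disjoint with probability tending to one, which amounts to $Bk=o(\sqrt n)$. Their simulations show a severe loss of level as $k$ approaches $n$.

This paper treats the opposite regime, in which every tree uses a positive fraction of the data. Trees are fully grown by CART, except that a fraction $\gamma>0$ of the cuts are random. We show that, at most test points $x$,
$$\frac{RF(x)-m^*(x)}{\hat\sigma(x)}\ \xrightarrow{d}\ \mathcal N(0,1).$$
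Here $\hat\sigma$ is computed from the fitted trees, and $m^*(x)$ depends only on the conditional law of the response at $x$. To our knowledge, this is the first central limit theorem for forests whose trees are at once bootstrapped, fully grown and adapted to the responses that they average.

### 1.1 Subsampling and Honesty

Mentch and Hooker (2016) and Peng, Coleman and Mentch (2022) treat forests as U-statistics of growing order. Wager and Athey (2018) obtain intervals centred at the regression function. They take $k$ polynomially smaller than $n$ and require *honesty*, meaning that a response used in a leaf plays no part in choosing the cuts. These arguments work when the linear term of the Hoeffding decomposition, or the Monte Carlo error, dominates. For the bootstrap, the usual bound on the higher-order terms is too weak to give this.

We use a different source of independence. Different trees surround $x$ with cells of very different shapes, and a long flat cell has almost nothing in common with a tall thin one. The difficulty is that both cells were selected after looking at the same responses.

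### 1.2 Related Work on Random Forests

Lin and Jeon (2006) showed that deep non-adaptive forests have mean squared error at least of order $(\log n)^{-(d-1)}$. Arnould, Boyer and Scornet (2023) bounded the variance of interpolating median forests by order $(\log n)^{-(d-1)/2}$. The closest distributional result is that of Shi et al. (2024), who obtain a Gaussian approximation without subsampling for forests built from potential nearest neighbours. Central limit theorems are also known for Mondrian forests (Cattaneo, Klusowski and Underwood, 2023) and centred forests (Mayala et al., 2025). In all these results the weights ignore the responses.

For adaptive trees, Scornet, Biau and Vert (2015) prove consistency of fully grown forests under additivity, subsampling and a further dependence hypothesis. Bettinger and Portier (2026) obtain rates with small bootstrap samples and constrained cuts. Chetverikov, Shaikh and Wilhelm (2026) show that the standard deep forest is inconsistent when $d=1$. In that case cells have only one shape, so the mechanism used here is absent.

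Our random cuts resemble those of Geurts, Ernst and Wehenkel (2006). They take the place of the random-direction and balance conditions of Meinshausen (2006) and Wager and Athey (2018).

The proofs borrow several general ideas:

- splitting of Markov kernels (Nummelin, 1978);
- superadditivity of relative entropy (Csiszár, 1984);
- martingale approximation (Gordin, 1969);
- comparison of several walks in one random environment (Bolthausen and Sznitman, 2002);
- Stein's method for conditionally centred fields (Stein, 1972; Comets and Janžura, 1998).

Section 2 describes the procedure, Section 3 develops the theory, and Section 4 discusses its limits. The longer proofs are in Appendix A.

## 2. Overview of the Testing Procedure

Let $(X_i,Y_i)$, $i\le n$, be iid. Write $P_x$ for the law of $Y_i$ given $X_i=x$, and $m(x)$ for its mean.

**Condition 1.** The covariates have a positive Hölder continuous density $f$ on $[0,1]^d$, with $d\ge2$. The map $x\mapsto P_x$ is Hölder continuous in total variation, no $P_x$ is a point mass, and $\sup_x\int e^{cy^2}P_x(dy)<\infty$ for some $c>0$.

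This covers heteroscedastic Gaussian regression as well as binary responses.

Each tree independently receives either a bootstrap sample of size $n$ or a subsample of size $\lceil\rho n\rceil$, with $\rho\in(0,1]$ fixed. These are its *in-bag* observations. The root is the unit cube, and every node with at least two distinct in-bag observations is split.

Fix $\gamma\in(0,1]$. At each such node, with probability $\gamma$, a *random cut* is proposed by drawing a coordinate uniformly and a position uniformly along that side of the cell. It is accepted if it leaves in-bag observations on both sides. In all other cases a greedy rule is used.

**Condition 2.** The greedy rule uses only fresh randomness and the in-bag observations in the node, with their multiplicities. It cuts halfway between two consecutive in-bag values of a coordinate. It commutes with increasing affine maps of the individual coordinates.

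CART with any `mtry` and random tie-breaking satisfies this condition. The prediction $T_b(x)$ of tree $b$ is the response of the in-bag observation in the leaf of $x$, and
$$RF(x)=\frac1B\sum_{b=1}^BT_b(x).$$
The case $B=\infty$ means the conditional expectation given the data.

To define the centring, grow one tree on a Poisson$(\lambda)$ number of uniform points. Give the points independent responses from $P_x$ and independent Poisson$(1)$ multiplicities, or Bernoulli$(\rho)$ multiplicities under subsampling. Let $m^*(x)$ be the limit, as $\lambda\to\infty$, of the expected prediction at a uniform point. Corollary 1 shows that the limit exists.

The value $m^*(x)$ depends on $x$ only through $P_x$. CART is unchanged by shifts and reflections of the response. Hence for CART, **$m^*(x)=m(x)$ whenever $P_x$ is symmetric**, and $m^*-m$ is constant whenever the noise is additive and independent of the covariates.

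For a nonempty set $\mathcal S$ of features, we test
$$H_0:\quad Y_i \text{ is independent of } X_{i,\mathcal S} \text{ given } X_{i,-\mathcal S}.$$
Under $H_0$, the function $m^*$ does not depend on the coordinates in $\mathcal S$, whether or not the noise is symmetric.

### 2.1 Testing Procedure

Put $t=\log n$ and $D=d-1$. A box $C$ with side lengths $\sigma_1,\dots,\sigma_d$ has *level* and *aspect*
$$\operatorname{lev}C=\log(n|C|),\qquad a(C)=(\log\sigma_1,\dots,\log\sigma_D).$$
Let $C^b_s(x)$ be the first cell on the path of $x$ in tree $b$ with level at most $s$, or the leaf if there is none. Set
$$s_0=\lceil(\log t)^{21}\rceil,\qquad w=\lceil e^{\sqrt{\log t}}\rceil,\qquad B_0=\min(B,\lceil t^d\rceil).$$

> **Algorithm 1.**
> 1. Grow one forest. Tile $\mathbb R^D$ by cubes $G$ of side $w$, called *blocks*, shifted by an independent uniform element of $\{1,\dots,w\}^D$.
> 2. At a test point $x$, record the *address* $A_b=\lfloor a(C^b_{s_0}(x))\rfloor$ of each tree $b\le B_0$, and compute
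> $$\hat\sigma^2(x)=\sum_G\Big(\frac1{B_0}\sum_{b\le B_0:\,A_b\in G}\{T_b(x)-RF(x)\}\Big)^2.$$
> 3. For a confidence interval, report $RF(x)\pm z_{1-\alpha/2}\,\hat\sigma(x)$.
> 4. To test $H_0$, draw independent uniform points $X^{(1)},\dots,X^{(N)}$. Form $\tilde X^{(l)}$ by redrawing the $\mathcal S$-coordinates of $X^{(l)}$. Compare
> $$\hat\chi^2=\sum_{l=1}^N\frac{\{RF(X^{(l)})-RF(\tilde X^{(l)})\}^2}{\hat\sigma^2(X^{(l)})+\hat\sigma^2(\tilde X^{(l)})}$$
> with the $\chi^2_N$ distribution.

## 3. Theoretical Justification

Section 3.1 shows that a tree forgets its early cuts. Section 3.2 uses this to decouple trees with different addresses. Section 3.3 shows that the addresses are spread out and that the variance does not degenerate. Sections 3.4 and 3.5 give the main results.

Throughout, $X$ is a uniform test point independent of everything else, $n$ is large, and
$$L=\lceil(\log t)^{10}\rceil,\qquad R=(d+3)L,\qquad s_1=\lfloor t/\log t\rfloor.$$
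The constants $c,K>0$ may change from line to line. We use the following conventions.

- A quantity is *negligible* if it is $O(t^{-q})$ for every $q$.
- A statement holds *typically* if it fails with negligible probability.
- $U\approx V$ means that $\mathbb E|U-V|$ is negligible.
- A bound containing $t^{o(1)}$ holds with $t^\delta$ in its place for each fixed $\delta>0$.

Estimates are uniform in trees, levels and other indices, so we may take unions over $t^{O(1)}$ of them. The variables that we integrate have moments $t^{O(1)}$ of each fixed order. Negligible events can therefore be discarded inside expectations, and typically inside conditional expectations. For the same reason, a typically bounded variable can be clipped at its bound and rounded to a multiple of $1/n$. We do this without comment.

Appendix A.1 shows that, typically,
$$|T_b(X)|\le L,\qquad \operatorname{lev}(\text{leaf of }X)\ge-L,\qquad \operatorname{lev}C_s^b(X)\ge s-L,\qquad \operatorname{diam}C^b_s(X)\le e^{-ct}\tag{3.1}$$
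for $L\le s\le2s_1$.

### 3.1 Forgetting within a Tree

For $z\in[0,1]^d$, the *reference model* $\mathbf P_z$ is a Poisson process on $\mathbb R^d$ of intensity $nf(z)$. Its points carry independent responses from $P_z$ and independent multiplicities, as in the definition of $m^*$.

A *level-$s$ observable* $g$ is a function of $x$, the cell $C_s(x)$, the marked points in that cell and the subtree grown from it. It must be invariant under translations and under volume-preserving rescalings of the coordinates. For example, the prediction is a level-$0$ observable, and $a(C_{s-1}(x))-a(C_s(x))$ is a level-$s$ observable.

Let $\Gamma(C,x)$ be the mean of $g$ given the marked points, when the tree is grown from the root $C$. Write $\operatorname{av}_C$ for the average over $x\in C$. In the reference model, $\mathbb E\operatorname{av}_C\Gamma(C,\cdot)$ depends on $C$ only through its level.

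**Lemma 1.** *Let $s\ge0$ and $j\ge1$, and let $g$ be a level-$s$ observable with $|g|\le1$. Let $\bar g$ be its mean under $\mathbf P_z$ for a uniform point in a root of level $s+j$. For every box $C$ with level in $[s+j,s+2j]$ and every deterministic $\psi$ with $|\psi|\le1$,*
$$\big\|\operatorname{av}_C\{(\Gamma(C,\cdot)-\bar g)\psi\}\big\|_{L^2(\mathbf P_z)}\le K\exp(-j^{1/9}).$$

From now on the *reference mean* $\bar g(z)$ is this mean with $j=L$.

**Corollary 1.** *The limit $m^*(z)$ exists and differs negligibly from the reference mean of the prediction.*

*Proof.* Compare roots of levels $j$ and $j'\in[j,2j]$. Clipping the prediction at $j$ changes either mean by at most $Ke^{2j-cj^2}$. By Lemma 1, the means differ by at most $Kj\exp(-j^{1/9})$. Sum over successive doublings of $j$. ∎

### 3.2 Decoupling of Trees

A *label* is a random function on the cube with values in a fixed set of cardinality $\exp(t^{O(1)})$. Given side lengths $\sigma$, a label is *$\sigma$-slow at $x$* if, for some $i$, it is constant on a segment through $x$ that is parallel to axis $i$ and has length $e^L\sigma_i$. Its *$\sigma$-censored* version equals the label where it is $\sigma$-slow, and equals a symbol $*$ elsewhere.

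However it depends on the data, a censored label says almost nothing about the observations in a box of shape $\sigma$.

**Lemma 2.** *Partition the cube into dyadic boxes $Q$ of one shape $\sigma$, with level in $[0,2s_1]$ and diameter at most $e^{-ct}$. Let $\Pi_Q$ be the sample in $Q$, marked with its responses and the multiplicities of one tree. Let $\Lambda_Q$ list the values of $t^{O(1)}$ $\sigma$-censored labels at two points whose relative positions are the same in every $Q$. Then*
$$\sum_Q|Q|\,\sup_{z\in Q}\big\|\operatorname{law}(\Lambda_Q,\Pi_Q)-\operatorname{law}(\Lambda_Q)\otimes\mathbf P_z|_Q\big\|_{TV}$$
*is negligible.*

Lemmas 1 and 2 combine into our main tool.

**Theorem 1.** *Let $0\le s\le s_1$, and let $g$ be a level-$s$ observable of tree $b$ at $X$, with $|g|\le1$. Take $t^{O(1)}$ labels determined by the data, the multiplicities, the other trees, and the cuts of tree $b$ at nodes of level above $s+2L$. Let $\Psi\in[-1,1]$ be a function of $X$ and of the labels at $X$. Suppose that typically either $\Psi=0$ or every label is slow at $X$ for the shape of $C^b_{s+2L}(X)$. Then $\mathbb E[\{g-\bar g(X)\}\Psi]$ is negligible.*

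Taking $\Psi$ to be a sign turns this into a statement about conditional means. By (3.1), the following labels are typically slow.

- **(S1)** A label that is constant on $C^{b'}_u(X)$, for any $b'$ and $s+R\le u\le s_1$. That cell has at least $e^{dL}$ times the volume of $C^b_{s+2L}(X)$, so one of its sides is $e^L$ times longer.
- **(S2)** A label that is constant on a descendant of $C^{b'}_u(X)$ containing $X$ with level at least $u-y$, provided $s+2L\le u\le s_1$ and $|a(C^{b'}_u)-a(C^b_u)|\ge K(y+L)$. The two level-$u$ cells have volumes within a factor $e^L$, so one side of $C_u^{b'}$ is at least $e^{y+L}$ times that of $C^b_u$. Descending shrinks it by a factor of at most $e^y$.

### 3.3 Asymptotic Behavior of the Addresses

In this subsection $t\le B\le\lceil t^d\rceil$. Let $\mu(a)$ be the fraction of trees whose address at $X$ is $a$, and put $\|\mu\|^2=\sum_a\mu(a)^2$. Addresses typically lie in $[-2t,0]^D$, so that $\|\mu\|^2\ge ct^{-D}$.

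**Proposition 1.** *We have $\mathbb E\|\mu\|^2\le t^{-D/2+o(1)}+1/B$. With probability tending to one, $\max_a\mu(a)\le t^{-1/15}\|\mu\|$.*

The *core* $G^\circ$ of a block consists of its points at distance at least $2s_0^2$ from its complement. Define
$$\xi_b=T_b(X)-m^*(X),\qquad S_G=\frac1B\sum_{b:\,A_b\in G^\circ}\xi_b,\qquad S=\sum_GS_G,\qquad V=\sum_GS_G^2.$$
Let $\mathcal A$ be generated by $X$, the tiling and all addresses. Let $\mathcal A_G$ also include the predictions of the trees whose address lies outside $G$. Theorem 1 with $s=0$, together with (S1), (S2) and Corollary 1, gives
$$\mathbb E[S_G\mid\mathcal A_G]\approx0,\qquad \mathbb E[\xi_b\xi_{b'}\mid\mathcal A]\,1\{|A_b-A_{b'}|\ge s_0^2\}\approx0.\tag{3.2}$$

Since $|\xi_b|\le2L$ and $w=t^{o(1)}$, on the event in Proposition 1 we have
$$\max_G|S_G|\le t^{-1/16}\|\mu\|,\qquad V\le t^{o(1)}\|\mu\|^2.\tag{3.3}$$
Averaging over the shift of the tiling gives
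$$\mathbb E\Big[\sum_{a\text{ in no core}}\mu(a)^2\,\Big|\,\mu\Big]\le\frac{Ks_0^2}{w}\|\mu\|^2.\tag{3.4}$$

Because the weights depend on the responses, the errors of trees with nearby addresses could in principle cancel. The next result excludes this. Put $\eta=\exp\{-(\log t)^{1/3}\}$.

**Proposition 2.** *With probability tending to one, $V\ge\eta^{4d}\|\mu\|^2$.*

### 3.4 Asymptotic Distribution of the Forest

**Theorem 2.** *Assume Conditions 1 and 2, fix $\gamma\in(0,1]$, and let $\log n\le B\le\infty$. With $\Phi$ the standard normal distribution function,*
$$\sup_y\left|\,\mathbb P\Big(\frac{RF(X)-m^*(X)}{\hat\sigma(X)}\le y\,\Big|\,X\Big)-\Phi(y)\right|\ \xrightarrow{p}\ 0.$$
*Moreover, for each $\delta>0$, with probability tending to one,*
$$(\log n)^{-(d-1)-\delta}\ \le\ \hat\sigma^2(X)\ \le\ (\log n)^\delta\big\{(\log n)^{-(d-1)/2}+1/B\big\}.$$

*Proof.* Suppose first that $B\le\lceil t^d\rceil$. Put $\tau=\eta^{4d+1}\|\mu\|^2$ and $W=S/\sqrt{V+\tau}$. Let $\phi$ be smooth with $\phi'$ compactly supported, and set
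$$F(s,v)=\frac{\phi(s/\sqrt{v+\tau})}{\sqrt{v+\tau}}.$$
Let $\chi\in[0,1]$ be $\mathcal A$-measurable and vanish off the event in Proposition 1.

The variable $\chi F(S-S_G,V-S_G^2)$ is $\mathcal A_G$-measurable and bounded by $t^{O(1)}$. By (3.2), its product with $S_G$ has negligible mean. By (3.3), $\max_G|S_G|=o(\sqrt\tau)$, and Taylor's theorem gives
$$F(S,V)-F(S-S_G,V-S_G^2)=\frac{S_G\,\phi'(W)}{V+\tau}+O\Big(\frac{S_G^2}{(V+\tau)^{3/2}}\Big).$$
Multiply by $\chi S_G$ and sum over $G$. Proposition 2 gives $V/(V+\tau)\to1$ in probability, so
$$\mathbb E[\chi\{W\phi(W)-\phi'(W)\}]\to0.\tag{3.5}$$

Take $\phi$ odd, nondecreasing and equal to $1$ on $[1,\infty)$. Then (3.5) shows that $W$ is tight. Next take $\phi$ compactly supported. Every limit law satisfies Stein's equation and is therefore standard normal.

The same argument applies conditionally on $X\in E_n$, for any sets $E_n$ with measure bounded away from zero. Choosing $E_n$ to be the set where $\mathbb P(W\le y\mid X)-\Phi(y)$ exceeds $\epsilon$, or falls below $-\epsilon$, proves convergence of the conditional law in probability.

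We now restore the trees outside the cores. Let $S'_G$ be their contribution in block $G$. By (3.2), the $\mathcal A$-conditional means of $(\sum_GS_G')^2$ and of $\sum_GS_G'^2$ are at most $L^K\sum_{a\text{ in no core}}\mu(a)^2$, up to negligible terms. Since $L^K/w=o(\eta^{4d})$, both are $o_p(V)$ by (3.4) and Proposition 2.

Centring at $RF(X)$ rather than $m^*(X)$ changes $\hat\sigma$ by at most $|RF(X)-m^*(X)|\,w^{D/2}\|\mu\|=o_p(\sqrt V)$. Hence
$$RF(X)-m^*(X)=S+o_p(\sqrt V),\qquad\hat\sigma^2/V\xrightarrow{p}1.$$
The bounds on $\hat\sigma^2$ follow from (3.3) and Propositions 1 and 2.

For larger $B$, note that the trees are iid given the data. Replacing $RF(X)$ by the average of the first $B_0$ trees has mean squared error at most $KL^2t^{-d}$. This is of smaller order than the lower bound $t^{-D-o(1)}$ on $V$. ∎

### 3.5 Extension to Tests of Feature Significance

**Theorem 3.** *Under the assumptions of Theorem 2, fix $N$. Under $H_0$, $\hat\chi^2\xrightarrow{d}\chi^2_N$. In general, $\hat\chi^2\to\infty$ in probability on the event that $m^*(X^{(l)})\ne m^*(\tilde X^{(l)})$ for some $l$.*

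*Proof.* The second claim follows from Theorem 2, since $\hat\sigma\to0$. For the first, we may again take $B\le\lceil t^d\rceil$.

Fix $i\in\mathcal S$ and let $X$ be one of the $2N$ test points. Condition on the other pairs and on the $\mathcal S$-coordinates of the partner of $X$. Then $X$ is still uniform. As functions of $X$, the addresses and predictions at the other test points do not depend on coordinate $i$. They are therefore slow labels.

These labels use deep cuts of tree $b$, but only in nodes that meet finitely many fixed hyperplanes $\{x_i=\text{const}\}$. By (3.1), the cell $C^b_{2L}(X)$ typically meets none of them. The proof of Theorem 1 therefore applies with those cuts added to its conditioning. Thus the first relation in (3.2) remains true when we also condition on all addresses and predictions at the other test points.

Under $H_0$ the two points of a pair have the same value of $m^*$. Apply the argument for (3.5) to the family formed by the sums $S_G$ at $X^{(l)}$ and the sums $-S_G$ at $\tilde X^{(l)}$, adding the two values of $\tau$. The weight $\chi$ may now include any bounded function of the statistics $W$ of the other pairs. Hence the $N$ standardized contrasts converge jointly to independent standard normal variables. ∎

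## 4. Discussion

Neither honesty nor a vanishing subsample fraction is needed for Gaussian inference with random forests. Full depth undersmooths automatically: the smoothing bias is of smaller order than the logarithmically decaying standard error, whatever the Hölder exponent. The proof never uses the CART criterion, so it covers every rule that satisfies Condition 2.

The results have several limits.

- They require $\gamma>0$, fixed $d$ and leaves with one distinct observation. Breiman's unmodified algorithm has $\gamma=0$ and is not covered.
- Theorem 2 holds outside a set of test points of vanishing measure, not at every prescribed point.
- For asymmetric noise we do not claim that $m^*=m$. The test keeps its level, but its power guarantee concerns changes in $m^*$.
- Convergence is slow. The lower bound on $\hat\sigma$ shows that the logarithmic rate belongs to the estimator and is not an artefact of the proof.
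- The constants $s_0$ and $w$ were chosen for the proof, and $s_0$ is far too large for realistic sample sizes. We make no finite-sample claim for Algorithm 1 and report no simulations.

## References

Arnould, L., Boyer, C. and Scornet, E. (2023). Is interpolation benign for random forest regression? *AISTATS*.

Bettinger, J. and Portier, F. (2026). A new look at forests: the double bootstrap random forest. arXiv:2612.09941.

Bolthausen, E. and Sznitman, A.-S. (2002). On the static and dynamic points of view for certain random walks in random environment. *Methods Appl. Anal.* 9.

Breiman, L. (2001). Random forests. *Machine Learning* 45.

Cattaneo, M., Klusowski, J. and Underwood, W. (2023). Inference with Mondrian random forests. arXiv:2310.09702.

Chetverikov, D., Shaikh, A. and Wilhelm, D. (2026). Inconsistency of deep random forests. arXiv:2612.06569.

Coleman, T., Peng, W. and Mentch, L. (2019). Scalable and efficient hypothesis testing with random forests. arXiv:1904.07830.

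Comets, F. and Janžura, M. (1998). A central limit theorem for conditionally centred random fields with an application to Markov fields. *J. Appl. Probab.* 35.

Csiszár, I. (1984). Sanov property, generalized I-projection and a conditional limit theorem. *Ann. Probab.* 12.

Esseen, C.-G. (1966). On the Kolmogorov–Rogozin inequality for the concentration function. *Z. Wahrsch. Verw. Gebiete* 5.

Geurts, P., Ernst, D. and Wehenkel, L. (2006). Extremely randomized trees. *Machine Learning* 63.

Gordin, M. (1969). The central limit theorem for stationary processes. *Soviet Math. Dokl.* 10.

Lin, Y. and Jeon, Y. (2006). Random forests and adaptive nearest neighbors. *JASA* 101.

Mayala, M., Scornet, E., Tillier, C. and Wintenberger, O. (2025). Asymptotic normality of infinite centered random forests. arXiv:2506.08548.

Meinshausen, N. (2006). Quantile regression forests. *JMLR* 7.

Mentch, L. and Hooker, G. (2016). Quantifying uncertainty in random forests via confidence intervals and hypothesis tests. *JMLR* 17.

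Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* 43.

Peng, W., Coleman, T. and Mentch, L. (2022). Rates of convergence for random forests via generalized U-statistics. *Electron. J. Statist.* 16.

Scornet, E., Biau, G. and Vert, J.-P. (2015). Consistency of random forests. *Ann. Statist.* 43.

Shi, Z., Bhattacharjee, C., Balasubramanian, K. and Polonik, W. (2024). Multivariate Gaussian approximation for random forest via region-based stabilization. arXiv:2403.09960.

Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. *Proc. Sixth Berkeley Symp.* 2.

Wager, S. and Athey, S. (2018). Estimation and inference of heterogeneous treatment effects using random forests. *JASA* 113.

## Appendix A. Proofs of Technical Results

### A.1 Geometry of a Path

**Poissonization.** Consider a Poisson process of intensity $nf(x)\,dx\,P_x(dy)$ with independent multiplicities. Conditioning on the number of points and on the total multiplicity gives the marked sample of one tree. The conditioning event has probability at least $c/n$. The true law therefore has density at most $Kn$ with respect to the Poisson law.

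**Path estimates.** Take a root of level $u$. Call the sample *dense above $v$* if every box in the root with level at least $v$ contains two in-bag points. Every box $C$ contains a dyadic box $Q(C)$ of the root whose sides are at least a quarter of its own. A union bound over dyadic boxes gives
$$\mathbb P(\text{not dense above }v)\le\exp\{K(u-v+1)-ce^v\}.\tag{A.1}$$
For the true sample there is an extra factor $Kn$.

Fix a sample that is dense above $v$, and let $x$ be uniform in the root. The cells containing $x$ form a Markov chain that moves to each child with probability proportional to its volume. Given the chain so far, $x$ is uniform in the current cell. Two facts follow.

- The drop $\Delta$ in level at one step satisfies $\mathbb E[e^{\Delta/2}\mid\text{past}]\le\sqrt2$, because $\sqrt y+\sqrt{1-y}\le\sqrt2$.
- Above level $v+2$, each given side is multiplied by at most $2/3$ with conditional probability at least $\gamma/(3d)$.

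By the second fact, the expected number of visits to a unit interval of levels above $v+2$ is at most $K$. Summing over these intervals gives, for $v+2\le s\le u$,
$$\mathbb P(\operatorname{lev}C_s<s-y)\le Ke^{-y/2},\qquad\mathbb E\,\#\{\text{distinct cells }C_s\}\le Ke^{u-s}.\tag{A.2}$$
By the first fact, descending $y$ levels takes at least $cy$ steps except with probability $Ke^{-cy}$. Hence, for $s+y\le u$ and with probability at least $1-Ke^{-cy}$,
$$\text{each side of }C_s\text{ is at most }e^{-cy}\text{ times that of }C_{s+y}.\tag{A.3}$$

For the true sample take $v=2\log t$. Then (A.2) and (A.3) give the last two claims of (3.1). There are at most $n$ leaves, which gives the second claim. On the dense event each leaf has volume at most $t^2/n$, so $|T_b(X)|>y$ has probability at most $t^2\mathbb P(|Y_1|>y)$ there. This gives the first claim.

**Regeneration.** Fix $r\ge2$. For a dyadic box $Q$, let $\nu_Q$ be the law of the following box $C'\subset Q$. Its sides are those of $Q$ multiplied by $e^{-r-U_i}$, where the $U_i$ are independent and uniform on $[0,r]$. Its lower corner is independent and uniform on the product of the middle thirds of the sides of $Q$.

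Starting from a cell $C$, the faces of $C'\sim\nu_{Q(C)}$ can be created by $2d$ random cuts in a fixed order. All are accepted if $\operatorname{lev}C'\ge v$, because every piece has volume at least $|C'|$.

In units of the sides of $C$, these cuts have joint density at least $(\gamma/d)^{2d}$, while the faces under $\nu_{Q(C)}$ have density at most $Ke^{2dr}$. The chain enters $C'$ with probability $|C'|/|C|\ge ce^{-2dr}$. Thus the $2d$-step kernel dominates $p\,\nu_{Q(C)}$, where $p=ce^{-4dr}$.

We may therefore realize these $2d$ steps as an *attempt*. With probability $p$ the attempt succeeds and lands at a box drawn from $\nu_{Q(C)}$. Otherwise it follows the residual kernel. If $Q(C)=Q$, then $C$ lies in the concentric sevenfold enlargement of $Q$. So the probability $\pi(Q)$ that the first success uses $Q$ satisfies
$$\pi(Q)\le7^d|Q|/|\text{root}|.\tag{A.4}$$

### A.2 Proof of Lemma 1

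We may take $j$ large. Set $r=(\log j)/(32d)$, so that $p=cj^{-1/8}$. Set $q=128d$ and $\epsilon=\exp(-cj^{1/8})$. For a constant $e_0\in[-1,1]$, write
$$M(C)=\operatorname{av}_C\{(\Gamma(C,\cdot)-e_0)\psi\},\qquad N(Q)=\int M\,d\nu_Q.$$

*Step 1: one regeneration.* Let $s+\sqrt j\le u\le s+j$, and let the root $C$ have level in $[u+\sqrt j,s+2j]$. Run the chain to $C_{u+\sqrt j}$. Then make up to $j^{1/4}$ successive attempts, stopping at the first success and giving up if the level falls below $u+\sqrt j/2$.

By the path estimates with $v=u$, there is a success except with probability $O(\epsilon)$, and it lands above level $u$. On the dense event, therefore,
$$M(C)=\sum_Q\pi(Q)N(Q)+O(\epsilon).$$

Let $\beta$ be the supremum of $\|M(C')\|_q$ over boxes with level in $[u,s+2j]$. Divide the corners in $\nu_Q$ into about $e^{dr}$ grid cells of shape $e^{-r}Q$. Cells in the same one of the $2^d$ parity classes make independent contributions to $N(Q)$. Independent centred variables satisfy $\|\sum Z_i\|_q^2\le K\sum\|Z_i\|_q^2$, so
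$$\|N(Q)-\mathbb EN(Q)\|_q\le Ke^{-dr/2}\beta=Kj^{-1/64}\beta.$$

Only $O(j^d)$ dyadic shapes occur. Jensen's inequality and (A.4) give
$$\mathbb E\Big|\sum_Q\pi(Q)\{N(Q)-\mathbb EN(Q)\}\Big|^q\le Kj^d\,(Kj^{-1/64}\beta)^q.$$
Consequently
$$\Big\|M(C)-\sum_Q\pi(Q)\,\mathbb EN(Q)\Big\|_q\le Kj^{-1/128}\beta+K\epsilon.\tag{A.5}$$

*Step 2: the case $\psi=1$.* Let $\beta_1(u)$ be the minimum of $\beta$ over $e_0$, and use a minimizing $e_0$. Then $\mathbb EM(C')=e(\operatorname{lev}C')$ for a function $e$ with $|e|\le\beta_1(u)$. The sum in (A.5) equals $\int e\,d\pi'$, where $\pi'$ is the subprobability law of the landing level.

We claim that, on the dense event, $\pi'$ dominates a deterministic measure $\pi_0$ of mass $c/r$ that does not depend on $C$.

The density of $\sum U_i$ is at least $c/r$ on $[r/2,3r/2]$. So an attempt from a level in $I_y=y+dr+[r,3r/2]$ lands at level $y$ with density at least $cp/r$. Suppose that $I_y\subset[u+\sqrt j-c_1/p,\ u+\sqrt j-r]$, with $c_1$ small.

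By the path estimates, the chain observed every $2d$ steps visits $I_y$ within $1/(4p)$ attempts with probability at least $3/4$. Indeed it descends that far with probability $1-o(1)$, and it jumps over $I_y$ with probability at most $Ke^{-r/4}$. An earlier success has probability at most $1/4$. Thus $\pi'$ has density at least $cp/r$ on a fixed interval of length $c/p$, which proves the claim.

It follows that $|\int e\,d\pi'-\int e\,d\pi_0|\le(1-c/r)\beta_1(u)$. Absorb $\int e\,d\pi_0$ into $e_0$, projecting onto $[-1,1]$ if necessary. Then (A.5) gives
$$\beta_1(u+\sqrt j)\le(1-c/\log j)\,\beta_1(u)+K\epsilon.$$
After $\lfloor\sqrt j/3\rfloor$ iterations, $\beta_1(s+j/2)\le K\epsilon\log j$. So the mean of $g$ is within $K\epsilon\log j$ of $\bar g$ for every root level in $[s+j/2,s+2j]$.

*Step 3: general $\psi$.* Take $e_0=\bar g$ and $u\ge s+j/2$, and let $\beta_2(u)$ be the supremum of $\beta$ over $\psi$. For a box $C'$ with corner $y$ and sides $\sigma$, stationarity gives
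$$\mathbb EM(C')=\int_{[0,1]^d}k_\sigma(\zeta)\,\psi(y+\sigma\zeta)\,d\zeta,$$
where $k_\sigma$ does not depend on $y$ or $\psi$.

Choosing $\psi$ to be a sign shows that $\|k_\sigma\|_1\le\beta_2(u)$. Step 2 shows that $|\int k_\sigma|\le K\epsilon\log j$. Under $\nu_Q$, the averages over $y$ of $\psi(y+\sigma\zeta)$ and of $\psi(y)$ differ by at most $Ke^{-r}$. Hence
$$|\mathbb EN(Q)|\le K\epsilon\log j+Ke^{-r}\beta_2(u).$$
By (A.5), $\beta_2(u+\sqrt j)\le\beta_2(u)/2+K\epsilon\log j$. Iterating gives $\beta_2(s+j)\le K\exp(-j^{1/9})$. ∎

### A.3 Proofs of Lemma 2 and Theorem 1

*Proof of Lemma 2.* Fix a label, a direction $i$ and one of the two relative positions. The evaluation points form a lattice of at most $n$ points, which lies on $\sigma_i/|Q|$ lines in direction $i$. On each line the label has at most $e^{-L}/\sigma_i$ maximal intervals of constancy of length at least $e^L\sigma_i$.

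Describe each such interval by its value and by its first and last lattice points. These descriptions determine the array $\Lambda=(\Lambda_Q)_Q$. Its entropy is therefore at most $t^{O(1)}e^{-L}/|Q|$.

Consider the relative entropy of the law of the marked sample given $\Lambda$, with respect to the Poisson law of Section A.1. Its mean is at most the entropy of $\Lambda$ plus $\log(Kn)$. The Poisson law is a product over the boxes $Q$, and relative entropy with respect to a product is superadditive. The average relative entropy per box is thus at most
$$t^{O(1)}e^{-L}+|Q|\log(Kn),$$
which is negligible. Now apply Pinsker's inequality.

Finally, let $\alpha$ be the Hölder exponent. On $Q$, the Poisson law is within $Kn|Q|(\operatorname{diam}Q)^\alpha\le Ke^{2s_1-c\alpha t}$ of $\mathbf P_z$ in total variation, for every $z\in Q$. ∎

*Proof of Theorem 1.* Condition on everything that determines the labels, but not on $X$. From $C^b_{s+2L}(X)$, make attempts with $r=2$. Typically one succeeds and lands at a level in $[s+L,s+2L]$, using a box $Q$ of diameter at most $e^{-ct}$.

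Let $\sigma$ be the shape of $Q$. Let $\Psi^\sigma(x)$ be the value of $\Psi$ computed from the $\sigma$-censored labels at $x$, and set it to zero if any of them is $*$. Since $Q\subset C^b_{s+2L}(X)$, typically $\Psi=\Psi^\sigma(X)$. By the last bound in the preceding proof, we may also replace $\bar g(X)$ by $\bar g(z_Q)$, where $z_Q$ is the centre of $Q$.

Given a landing at $C'$, the point $X$ is uniform in $C'$ and the subtree uses fresh randomness. By (A.4), up to a negligible term,
$$\big|\mathbb E[\{g-\bar g(X)\}\Psi]\big|\le7^d\sum_\sigma\sum_Q|Q|\int\mathbb E\big|\operatorname{av}_{C'}\{(\Gamma(C',\cdot)-\bar g(z_Q))\Psi^\sigma\}\big|\,\nu_Q(dC').$$
The integral is restricted to the stated levels.

The box $C'$ is now deterministic. The square of the inner average is an average over pairs of points, and for each pair the integrand is a bounded function of $(\Lambda_Q,\Pi_Q)$. By Lemma 2, after averaging over $Q$ we may compute the second moment as if the sample had law $\mathbf P_{z_Q}$ and were independent of $\Psi^\sigma$.

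Lemma 1 bounds that second moment by $K\exp(-2L^{1/9})$, which is negligible. There are only $O(t^d)$ shapes $\sigma$. ∎

### A.4 Proof of Proposition 1

*Step 1: a martingale.* Write $a^b_s=a(C^b_s(X))$ for integers $s\in[s_0,s_1]$. Let $\mathcal F_s$ be generated by $X$ and all $\lfloor a^b_u\rfloor$ with $u\ge s$. This filtration grows as $s$ decreases. Put $M^b_s=\mathbb E[A_b\mid\mathcal F_s]$.

The increment $a^b_{u-1}-a^b_u$ is a level-$u$ observable and is typically $O(L)$. By Theorem 1 and (S1), its $\mathcal F_s$-conditional mean differs negligibly from its reference mean when $u\le s-R$. Let $e_s(X)$ be the sum of these reference means over $s_0<u\le s$. Then typically
$$M_s^b=a_s^b+e_s(X)+O(L^2).\tag{A.6}$$
In particular, $M^b$ typically has increments $O(L^2)$. Burkholder's inequality, applied with arbitrarily high moments, shows that typically
$$|M^b_{s'}-M^b_s|\le|s-s'|^{1/2}\,t^{o(1)}.\tag{A.7}$$

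*Step 2: covariances.* Let $\ell$ be at least a fixed positive power of $t$, with $s-\ell\ge s_0$. Put $\Delta^b=M^b_{s-\ell}-M^b_s$. By (A.6), $\Delta^b=Z^b+O(L^2)$, where
$$Z^b=a^b_{s-\ell}-a^b_{s-R}+e_{s-\ell}(X)-e_{s-R}(X).$$
Theorem 1 gives $\mathbb E[Z^bZ^{b\top}\mid\mathcal F_s]\approx\Sigma_s$, where $\Sigma_s=\mathbb E[Z^bZ^{b\top}\mid X]$.

Call $b$ and $b'$ *separated* at $s$ if $|M^b_s-M^{b'}_s|\ge\ell^2$. On that event, (S2) allows the increment of tree $b'$ as an extra label. So $\mathbb E[Z^bZ^{b'\top}\mid\mathcal F_s]\approx0$ there. Typically, then,
$$\begin{aligned}\mathbb E[\Delta^b\Delta^{b\top}\mid\mathcal F_s]&=\Sigma_s+O(\sqrt\ell\,t^{o(1)}),\\ \mathbb E[\Delta^b\Delta^{b'\top}\mid\mathcal F_s]&=O(\sqrt\ell\,t^{o(1)})\quad\text{for separated }b,b'.\end{aligned}\tag{A.8}$$

*Step 3: lower bounds on variances.* We show that, for each unit vector $\theta\in\mathbb R^D$ and each $b\ne b'$, typically
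$$\mathbb E[(\theta\cdot\Delta^b)^2\mid\mathcal F_s]\ge\ell t^{-o(1)},\qquad\mathbb E[(\theta\cdot(\Delta^b-\Delta^{b'}))^2\mid\mathcal F_s]\ge\ell t^{-o(1)}.\tag{A.9}$$

Put $r=\sqrt{\log t}$ and $\hat\theta=(\theta,-\sum_i\theta_i)/d$. For $C=C^b_u(X)$, define two laws $\nu^\pm$ for a box $C'$. The logarithms of its side ratios to $C$ are uniform on the unit cube centred at $-3r\mathbf 1\pm r\hat\theta$. It is placed so that $X$ has a uniform relative position in it.

Suppose that $\operatorname{lev}C\ge u-L$ and that $X$ lies in $\frac12C$, the concentric box with halved sides. Given $X$ and a dense sample, the law of $2d$ random cuts that create the faces of a box in a fixed order dominates $p'\nu^\pm$. Here $p'=ce^{-8dr}=t^{-o(1)}$.

Let $J^\pm\in[0,1]$ be the two corresponding densities, evaluated at the next $2d$ cuts. Set them to zero if those cuts are of any other kind or if the supposition fails. Then $J_u=J^+-J^-$ is a level-$u$ observable with three properties.

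(i) On the dense event, it has mean zero given the data, the multiplicities, $X$, the other trees and the path down to $C$.

(ii) It is determined by $X$ and the path down to $C^b_{u-2L}(X)$, and it is constant on that cell except across the faces of $\frac12C$. Typically $X$ is at relative distance more than $e^{-L}$ from those faces. Comparing volumes as in (S1), $J_u$ is a slow label for observables of level at most $u-2R$.

(iii) The reference mean of $J_u\,\theta\cdot(a^b_{u-2R}-a^b_u)$ is at least $p'$.

To prove (iii), split the increment at $C'$. The part from $C$ to $C'$ contributes $(1+o(1))\,p'\,2^{-d}\,2r/d$.

For the rest, take the mean of $\theta\cdot(a^b_{u-2R}-a(C'))$ given the sample, with the increment clipped at $KR$. Let $\Gamma_\sigma(x)$ be its average over all placements around $x$ of a box $C'$ of shape $\sigma$. This is a stationary field, bounded by $KR$, with dependence range $2\sigma$. Its expectation depends only on the volume of $C'$. That volume has the same law under $\nu^+$ and $\nu^-$, so the expectations cancel.

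The average of $\Gamma_\sigma$ over a box in a fixed grid of shape $e^r\sigma$ has standard deviation at most $KRe^{-r}$. Each relevant $\frac12C$ is a union of such grid boxes, up to a fraction $Ke^{-r}$ of its volume. Sum over the disjoint cells $C$, and integrate over $\log\sigma$, which ranges over a set of measure $O(L^d)$. The fluctuations contribute at most $p'L^Ke^{-r}=o(p')$. This proves (iii).

Now let $J=\sum_uJ_u$, summed over the $\nu\asymp\ell/R$ levels $u=s-3R,s-6R,\dots$ with $u-2R\ge s-\ell$. By (i) and (ii), the terms are orthogonal up to negligible errors, so typically $\mathbb E[J^2\mid\mathcal F_s]\le2\nu$.

By (i), $J_u$ is conditionally orthogonal to the earlier increments of $a^b$ and to all increments of $a^{b'}$. By (ii) and Theorem 1, the same holds up to negligible error for the increments of $a^b$ below level $u-2R$. By (iii) and Theorem 1, the conditional covariance of $J$ with $\theta\cdot(a^b_{s-\ell}-a^b_s)$ is therefore at least $\nu p'/2$.

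The Cauchy–Schwarz inequality and (A.6) now give (A.9). Using a net of $t^{O(1)}$ directions, we also obtain $\Sigma_s\succeq\ell t^{-o(1)}I$ typically.

*Step 4: a local bound.* Fix $\delta>0$ and put $\epsilon=\delta/(40d)$. For $t^\delta\le s\le s_1$, let $\ell=\lfloor s^{1/10}\rfloor$. Choose $s'\sim st^{-\epsilon}$ so that the levels from $s$ to $s'$ split into stretches of length $\ell$.

Apply the convex function $y\mapsto\sqrt{y^2+\ell^4}$ to the first coordinate of the martingale $M^b-M^{b'}$. By (A.7) and (A.9), its conditional mean increases by at least $c\ell^{-2}$ over each stretch that starts with $b,b'$ not separated. By (A.7), the $\mathcal F_s$-conditional expected number of such stretches is at most $\ell^2\sqrt s\,t^{o(1)}$.

Take $k\in\{2,3\}$ distinct trees and stack their martingales into $\mathbf M\in\mathbb R^{kD}$. For $|\lambda|\le K/\sqrt{s'}$, expand the conditional characteristic function of $\mathbf M_{s'}-\mathbf M_s$ to second order, one stretch at a time. Compare it with that of $k$ independent centred Gaussian vectors, each with covariance $\sum\Sigma_u$, summed over the stretches. By (A.7) and (A.8), the difference is at most
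$$t^{o(1)}\Big\{\frac s\ell\,|\lambda|^2\sqrt\ell+|\lambda|^2\ell^3\sqrt s+\frac s\ell\,|\lambda|^3\ell^{3/2}\Big\}\le t^{2\epsilon}s^{-1/20}.$$
By Step 3, the Gaussian characteristic function is at most $\exp(-|\lambda|^2st^{-o(1)})$.

Esseen's inequality says that a vector in $\mathbb R^{kD}$ with characteristic function $\varphi$ lies in any cube of side $y$ with probability at most $Ky^{kD}\int_{|\lambda|_\infty\le1/y}|\varphi(\lambda)|\,d\lambda$. Therefore, typically, for every cube $U$ of side $\sqrt{s'}$,
$$\mathbb P(\mathbf M_{s'}\in U\mid\mathcal F_s)\le(s'/s)^{kD/2}\,t^{o(1)}.$$

Start at $s_1$ and repeat this step until the level falls below $t^\delta$. The number of repetitions is bounded. If all $k$ addresses equal $a$, then by (A.7) the martingales typically lie within $\sqrt{s'}\,t^{o(1)}$ of $a$ at each level $s'$ used. Multiply the bounds and recall that $\delta$ is arbitrary. For each $a$, typically,
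$$\mathbb P(k\text{ given trees all have address }a\mid\mathcal F_{s_1})\le t^{-kD/2+o(1)}.\tag{A.10}$$

*Step 5: conclusion.* Typically each $A_b$ is within $t^{1/2+\delta}$ of $M^b_{s_1}$. Summing (A.10) over these addresses with $k=2$ gives the bound on $\mathbb E\|\mu\|^2$.

Tile $\mathbb R^D$ by cubes of side $t^{1/2+\delta}$. Let $\mu_1(U)$ be the fraction of trees with $M^b_{s_1}$ in the cube $U$. By the Cauchy–Schwarz inequality, typically
$$\|\mu\|^2\ge t^{-D/2-K\delta}\|\mu_1\|^2.$$
By (A.10) with $k=3$, triples of distinct trees contribute at most $t^{-D+K\delta}\|\mu_1\|^3$ to $\mathbb E[\sum_a\mu(a)^3\mid\mathcal F_{s_1}]$. Triples with a repeated tree contribute at most $3\|\mu\|^2/B\le3\|\mu\|^3/\sqrt B$ to $\sum_a\mu(a)^3$.

By Markov's inequality, for small $\delta$ and with probability tending to one,
$$\max_a\mu(a)^3\le\big(t^{-D/4+K\delta}+3t^{-1/2}\big)\|\mu\|^3\le t^{-1/5}\|\mu\|^3.\qquad∎$$

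### A.5 Proof of Proposition 2

We correlate the trees with the rare observations that lie extremely close to $X$. Let $h=\tanh$ and $\bar h(z)=\int h\,dP_z$. By Condition 1 and compactness, $\operatorname{Cov}_{P_z}(Y,h(Y))\ge c$ for all $z$.

For $a\in\mathbb R^D$, let $E_a$ be the box centred at the origin with aspect $a$ and volume $\eta/n$. Set
$$H_a=\sum_i\{h(Y_i)-\bar h(X)\}\,1\{X_i\in X+E_a\}.$$
Typically $|H_a|\le L$.

Let $\mathcal I_b$ be the set of $a$ for which every side of $E_a$ is at most $e^{2L}$ times that of $C^b_R(X)$. It has measure $O(L^D)$ and typically lies within $Ks_0$ of $A_b$. By (A.3), typically $X+E_a\subset C^b_{L^2}(X)$ for all $a\in\mathcal I_b$. Up to negligible error,
$$g_b=\xi_b\int_{\mathcal I_b}H_a\,da$$
is therefore a sum of four level-$L^2$ observables, with bounded coefficients that are functions of $X$.

*Step 1: the reference mean of $g_b$ is at least $\eta$.* Work under $\mathbf P_z$, with constants $m^*(z)$ and $\bar h(z)$ and a root of level $L^2+L$. Points that are out of bag or outside the root have responses independent of the tree. They contribute zero, so we omit them from $H_a$.

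Let $n'\asymp n$ be the in-bag intensity. Let $\varphi$ be any of the functions $1$, $h-\bar h$ and $(y-m^*)(h(y)-\bar h)$. Typically all responses are bounded by $L^2$ and, for every box $U$,
$$\Big|\sum_{X_i\in U}\varphi(Y_i)-n'|U\cap\text{root}|\,\mathbb E\varphi\Big|\le L^K\big(\sqrt{n|U|}+1\big).\tag{A.11}$$
This follows from Bernstein's inequality, after bracketing $U$ by boxes on a grid of relative mesh $e^{-2L^2}$.

Let $C$ be any box. The integral over $x\in C$ of $\sum_i\varphi(Y_i)1\{X_i\in x+E_a\}$ equals $|C|\eta/n$ times an average of $|U|^{-1}\sum_{X_i\in U}\varphi(Y_i)$. Here $U$ ranges over translates of the box whose sides are the coordinatewise maxima of those of $C$ and $E_a$. This holds because a convolution of two uniform laws on intervals is a mixture of translates of the wider one. In particular, (A.11) gives
$$\int_C|H_a|\,dx\le K\eta\,\omega(C),\qquad\omega(C)=|C|+L^K/n.\tag{A.12}$$

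Put $v=(\log L)^2$ and $k=\log(1/\eta)$. Then $e^v$ exceeds every fixed power of $L$, and $k$ exceeds every fixed power of $v$. The sample is typically dense above $v/4$. By (A.2), the cells $C=C_v(x)$ satisfy $\mathbb E\sum_C\omega(C)\le2|\text{root}|$.

Given $C$, divide $\mathcal I_b$ into three parts:

- $a$ is *outer* if some side of $E_a$ exceeds $e^v$ times that of $C$;
- $a$ is *inner* if every side of $E_a$ is at most $e^{-8v}$ times that of $C$;
- $a$ is *intermediate* otherwise.

The set of $a$ with all side ratios at most $e^y$ is a simplex of measure $(\operatorname{lev}C+k+dy)_+^D/D!$. So the intermediate set has measure at most $Kvk^{D-1}$. The inner set has measure at most $Kk^D$, and at least $ck^D$ when $\operatorname{lev}C\ge0$.

*Outer values.* Apply the averaging identity to a leaf $F\subset C$. Then $|U|\ge e^v|F|$, and (A.11) gives
$$\Big|\int_FH_a\,dx\Big|\le\eta L^Ke^{-v/2}\,(|F|+1/n).$$
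The prediction is constant on $F$, and there are at most $Kn|\text{root}|$ leaves. The outer values thus contribute $o(\eta)$.

*Intermediate values.* The cells containing a response larger than $v$ in absolute value have expected total $\omega$-weight at most $Ke^{v-cv^2}|\text{root}|$. On all other cells $|\xi_b|\le2v$. By (A.12), the intermediate values contribute $O(\eta v^2k^{D-1})$.

*Inner values.* Measure distances in units of the sides of $C$. Call $C$ *regular* if the following three conditions hold.

1. $\operatorname{lev}C\ge v/2$.
2. No two in-bag points of $C$ are within $e^{-3v}$ in any coordinate.
3. No random cut inside $C$ passes within $e^{-8v}$ of an in-bag point of the node being cut.

The first condition fails with probability at most $Ke^{-v/4}$, by (A.2). If it holds, $C$ lies in one of $L^K$ fixed boxes centred at $x$ whose sides are at most four times those of $C$. Counting pairs of points in these boxes shows that the second condition fails with probability at most $L^Ke^{-v}$.

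Given the first two conditions, every node that is cut has all sides at least $e^{-3v}$. There are at most $Ke^v$ such nodes and at most $Ke^v$ points. So the third condition fails with probability at most $Ke^{2v-5v}$. By (A.2) and (A.12), the irregular cells contribute $o(\eta)$.

Now let $C$ be regular and $a$ inner. Greedy cuts are midpoints, so no cut inside $C$ separates an in-bag point $X_i$ from any part of $X_i+E_a$. By (A.11), at most $L^K$ points lie within $e^{-8v}$ of the boundary of $C$. Hence
$$\int_C\xi_bH_a\,dx=\frac\eta n\Big\{\sum_{X_i\in C}(Y_i-m^*)(h(Y_i)-\bar h)+O(L^K)\Big\}\ge c\eta|C|,$$
where the last inequality uses (A.11) and $n|C|\ge e^{v/2}$.

Altogether, the reference mean is at least $\eta\{ck^D-Kv^2k^{D-1}-o(1)\}\ge\eta$.

*Step 2: conditional moments.* Return to the true sample. By (3.1), we need only consider blocks on which $\operatorname{diam}E_a\le e^{-ct}$. Let $G'$ be the set of points of $G$ at distance at least $s_0^2$ from its complement.

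Encode $H_a$ by a label holding the count and the rounded sum of the $h(Y_i)$. This label is typically constant on each axis-parallel segment centred at $X$ whose length is $e^{-L}$ times the corresponding side of $E_a$. On the event $A_b\in G^\circ$, Theorem 1 therefore gives, for $a\in G'$,
$$\mathbb E[g_b\mid\mathcal A_G]\approx\bar g_b(X)\ge\eta,\qquad\mathbb E[\xi_bH_a1\{a\notin\mathcal I_b\}\mid\mathcal A_G]\approx0.\tag{A.13}$$
In the second relation the observable is the prediction, and the indicator is slow by (S1).

For $a,a'\in G'$ with $|a-a'|\ge L^2$, we also have
$$\mathbb E[H_aH_{a'}\mid\mathcal A_G]\approx0.\tag{A.14}$$
To see this, apply Lemma 2 with dyadic boxes whose sides are about $e^L$ times those of $E_a$. Typically $X+E_a$ lies in a single such box. The addresses, the predictions from outside $G$ and the label for $H_{a'}$ are typically slow for its shape. Finally, $H_a$ has mean zero in the reference model at $z=X$.

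*Step 3: the lower bound.* Define
$$\tilde\mu(a)=\sum_{a'}\mu(a')\,e^{-\eta^2|a-a'|},\qquad H_G=\int_{G'}\tilde\mu(a)H_a\,da.$$
Young's inequality gives $\int\tilde\mu^2\le K\eta^{-4D}\|\mu\|^2$. On $\mathcal I_b$ we typically have $\tilde\mu(a)=\tilde\mu(A_b)\{1+O(\eta^2s_0)\}$. Moreover $\tilde\mu(A_b)\ge\mu(A_b)\ge1/B$.

Order the blocks. Let $\mathbb E_G$ denote conditional expectation given $\mathcal A$ and the predictions in earlier blocks, a σ-field contained in $\mathcal A_G$. Since $\eta L^K\to0$, relations (A.13) and (A.14) show that typically
$$\sum_G\mathbb E_G[S_GH_G]\ge\frac\eta2\sum_{a\text{ in a core}}\mu(a)^2,\qquad\sum_G\mathbb E_G[H_G^2]\le L^K\eta^{-4D}\|\mu\|^2.$$

By (3.4), the cores carry at least half of $\|\mu\|^2$ with probability tending to one. The Cauchy–Schwarz inequality then gives
$$\sum_G\mathbb E_G[S_G^2]\ge L^{-K}\eta^{4D+2}\|\mu\|^2\ge2\eta^{4d}\|\mu\|^2.$$

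Finally, $V-\sum_G\mathbb E_G[S_G^2]$ is a sum of martingale differences. On the event in Proposition 1, (3.3) bounds its $\mathcal A$-conditional variance by $t^{-1/8+o(1)}\|\mu\|^4$. Since $\eta=t^{-o(1)}$, Chebyshev's inequality completes the proof. ∎
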